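\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Probes}{\mathrm{Probes}}
\newcommand{\Poi}{\mathrm{Poisson}}
\newcommand{\Gate}{\ensuremath{\mathsf{Gate}}}
\newcommand{\FD}{\ensuremath{\mathsf{FirstDiff}}}
\newcommand{\gd}[1]{\ensuremath{\mathsf{Greedy}[#1]}}
\newcommand{\lt}[1]{\ensuremath{\mathsf{Left}[#1]}}

\title{Balanced Allocation: The Optimal Trade-off\\ Between Probes and Load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balls are placed one at a time into $n$ bins. Each ball probes uniformly random bins and decides from the loads it sees when to stop and where to go. It does not know how many balls have come before it or will come after it. With $d$ probes per ball on average, the \FD{} algorithm of Augustine, Moses, Redlich and Upfal keeps the maximum load within about $3.14\ln\ln n/d$ of the average. V\"ocking's \lt{d}, which uses non-uniform probes, has a constant above $1.44$ in place of $3.14$.

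We show that the optimal constant is $1$, for every real $d>1$. A new algorithm, \Gate, comes within $\ln\ln n/(d-\varepsilon)+O_\varepsilon(1)$ of the average with high probability, for any number of balls. We prove a matching lower bound in terms of the average number of probes. In particular, $1+\varepsilon$ probes per ball suffice to beat both \gd{2} and \lt{2} asymptotically. We also remove the $\log\log\log n$ term from the known bound for \FD{} and make that bound hold with high probability.
\end{abstract}

\noindent\textbf{Key words.} Load balancing, balanced allocation, adaptive probing, randomized algorithms, lower bounds

\section{Introduction}

In randomized load balancing, $m$ balls are placed sequentially into $n$ bins, and each ball may probe the loads of some bins before choosing one. Two costs compete: the number of probes, and the \emph{gap} between the maximum load and the average $m/n$. Throughout the paper,
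\[
L=\ln\ln n .
\]

The algorithm \gd{d} of Azar et al.~\cite{ABKU} takes the least loaded of $d$ uniform bins and has gap $L/\ln d+O(1)$. V\"ocking's \lt{d}~\cite{V} splits the bins into $d$ groups and breaks ties asymmetrically. Its gap is $L/(d\ln\phi_d)+O(1)$ with $\phi_d<2$, so the leading term exceeds $1.44L/d$. Berenbrink et al.~\cite{BCSV} extended both bounds to all $m$.

Augustine, Moses, Redlich and Upfal~\cite{AMRU} showed that uniform probes also give a gap of order $L/d$ if $d$ bounds only the \emph{average} number of probes. Their algorithm \FD{} probes until it sees two different loads, sees an empty bin, or reaches a cap of $k$ probes, and then uses a least loaded probed bin. For $d\ge6$, $k=2^{d/2.17}$ and large $m$, they prove that it uses at most $d$ probes on average and has gap at most
\begin{equation}\label{eq:old}
\frac{\log_2\log_2 n}{0.46\,d}+O(\log\log\log n)
\end{equation}
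with probability $1-O((\log\log n)^{-4})$. The leading term is about $3.14L/d$; for $m=n$ they obtain about $2.19L/d$. Their lower bound, $L/\ln k-O(1)$, is in terms of the cap. It leaves open what can be achieved with a given average.

\medskip\noindent\textbf{Our Contribution.}
We answer this question for \emph{stateless} algorithms. These make independent uniform probes and decide from the probed loads alone, as \gd{d} and \FD{} do. Let $\Gap(m)$ be the gap after $m$ balls, and let $\Probes(m)$ be the total number of probes they make. Our upper bound comes from a new stateless algorithm, \Gate.

\medskip\noindent\textbf{Theorem~\ref{thm:upper}.}
\emph{For every $\varepsilon\in(0,1]$ there are constants $C,n_0$ such that the following holds for all $n\ge n_0$ and all real $d\ge1+\varepsilon$. With suitable parameters, \Gate{} satisfies, for every $m\ge1$,}
\[
\E\,\Probes(m)\le dm
\qquad\text{\emph{and}}\qquad
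\prob\Big(\Gap(m)>\frac{L}{d-\varepsilon}+C\Big)\le n^{-2}.
\]
\emph{For $m\ge n$, also $\prob(\Probes(m)>dm)\le n^{-2}$.}

\medskip
With $1+\varepsilon$ probes per ball the gap is thus at most $L+O(1)$, against about $1.44L$ for \gd{2} and $1.04L$ for \lt{2}. The same analysis sharpens \eqref{eq:old} for \FD{} itself.

\medskip\noindent\textbf{Theorem~\ref{thm:fd}.}
\emph{For all $k\ge2$ and $m\ge1$, \FD{} with cap $k$ has $\Gap(m)\le L/\ln k+O(1)$ with probability $1-O(n^{-3})$. The constants are absolute.}

\medskip
Finally, no stateless algorithm improves on the leading term of \Gate, even with no cap on the probes of a single ball.

\medskip\noindent\textbf{Theorem~\ref{thm:lower}.}
\emph{Let $n$ exceed an absolute constant. Suppose a stateless algorithm satisfies $\E\,\Probes(m)\le dm$ and $\prob(\Gap(m)>g)\le1/L$ for all sufficiently large $m$. Then}
\[
g\ge\frac{L-2\ln L-4}{d}-2 .
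\]

Consequently, whenever $d$ is bounded away from $1$ and $d=o(L)$, the least gap that a stateless algorithm can guarantee for every $m$ is
\[
(1+o(1))\,\frac{\ln\ln n}{d}.
\]
A constant gap is possible if and only if $d=\Omega(\log\log n)$. The constants in Theorem~\ref{thm:upper} are large, and we make no claim about practical values of $n$.

\medskip\noindent\textbf{Related Work.}
The closest work is \cite{AMRU}, and \Gate{} uses \FD{} as a subroutine. The threshold algorithms of Czumaj and Stemann~\cite{CS} and Berenbrink et al.~\cite{BKSS} reach a constant gap with $O(1)$ probes on average, but a ball must know $m$ or its own position in the sequence. Theorem~\ref{thm:lower} shows that such knowledge cannot simply be dropped. If a bin can be remembered from one ball to the next, one fresh probe per ball gives gap $\Theta(\log\log n)$ \cite{MPS,LSS}. The $(1+\beta)$-process of Peres, Talwar and Wieder~\cite{PTW} is stateless and uses fewer than two probes on average, but for fixed $\beta<1$ its gap is $\Theta(\log n)$ for large $m$.

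Several of our tools have earlier sources. The hyperbolic cosine potential is from \cite{PTW}, and the idea of concentrating it by using two smoothing parameters is due to Los and Sauerwald~\cite{LS}. Lemma~\ref{lem:tail} is a variant of their results. Layered induction is from \cite{ABKU}, and Talwar and Wieder~\cite{TW} started it from an exponential tail. The rare seeding and subsequent spreading in \Gate{} resemble the ``drip'' and ``epidemic'' reactions of the population-protocol clock of Doty et al.~\cite{DEG}. The lower bound uses a change of measure, in the spirit of lower bounds in sequential analysis such as \cite{LR}.

\medskip\noindent\textbf{Definitions.}
All bins start empty. A \emph{probe} returns the load of a uniformly random bin, independently of all other probes. A \emph{stateless algorithm} assigns to each sequence $w_1,\dots,w_r$ of probed loads, $r\ge1$, a distribution over the actions ``probe again'' and ``place the ball in the $i$th probed bin'', $i\le r$. The assignment may depend on $n$ and $d$, but it is the same for all balls. Each ball must stop with probability one.

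\emph{Time} $t$ refers to the configuration after $\lfloor tn\rfloor$ balls. At a given time, $s_j$ is the fraction of bins with load at least $j$, and $p_j=s_j-s_{j+1}$. We write $q_j$ for the probability that the next ball goes to a bin whose load is currently $j$.

We use Azuma's inequality and the following consequence of Burkholder's and Minkowski's inequalities~\cite{B}: martingale differences $\xi_i$ satisfy
\begin{equation}\label{eq:burk}
\Big\|\sum_i\xi_i\Big\|_{10}\le C_0\Big(\sum_i\|\xi_i\|_{10}^2\Big)^{1/2}
\end{equation}
for an absolute constant $C_0$. We also use a standard Chernoff-type bound.

\begin{lemma}\label{lem:chernoff}
Let $\xi_1,\xi_2,\ldots\in[0,1]$ be adapted to a filtration, let $\pi_i$ be the mean of $\xi_i$ given the past, and let $\lambda>0$. Each of the following holds for all $r$ simultaneously with probability at least $1-e^{-\lambda}$:
\[
\sum_{i\le r}\xi_i\le2\sum_{i\le r}\pi_i+\lambda,
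\qquad\qquad
\sum_{i\le r}\pi_i\le2\sum_{i\le r}\xi_i+2\lambda .
\]
\end{lemma}
\begin{proof}
On $[0,1]$ we have $e^x\le1+2x$ and $e^{-x}\le1-x/2$. Hence $\exp\sum_{i\le r}(\xi_i-2\pi_i)$ and $\exp\sum_{i\le r}(\pi_i/2-\xi_i)$ are nonnegative supermartingales. Apply the maximal inequality.
\end{proof}

\noindent\textbf{Organization of Paper.}
Section~\ref{sec:alg} describes \Gate{} and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:fd} treats \FD. Section~\ref{sec:lower}, which can be read independently, proves the lower bound. Section~\ref{sec:conc} lists open questions.

\section{The \Gate{} Algorithm}\label{sec:alg}

The algorithm has a small parameter $\beta>0$ and integer parameters $\tau\ge3$ and $k\ge e^\tau$. A load value is a \emph{gate} if it is a multiple of $\tau$ and at least $\tau^2$.

Between gates, almost every ball accepts its first probe. A ball pushes a bin past a gate $B$ only if it has seen $k$ loads above $B-\tau$, or one load above $B$. Each gate therefore raises the upper tail of the loads roughly to the power $k$, and the gap is about $\tau L/\ln k$.

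The cost lies in getting all the bins past a gate. Rare \emph{scouts} push a fraction of about $1/k$ through. After that, a ball that sees a bin just past the gate can push another bin through, so about $n\ln k$ probes should finish the job. The \emph{relay} step lets the ordinary first probes count towards this total. The average number of probes is then about $(\ln k)/\tau$, and the product of the two costs is about $L$.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm $\Gate(\beta,\tau,k)$.} The procedure ends as soon as the ball is placed.
\begin{enumerate}\itemsep1pt
\item Draw a mode: \emph{scout} with probability $\sigma=\beta/k$, \emph{compare} with probability $\beta$, \emph{relay} with probability $1-3\beta$, and \emph{plain} with probability $2\beta-\sigma$.
\item Probe a bin $b$. Let $w$ be its load.
\item If $w$ is a gate, then, whatever the mode, probe until a load other than $w$ appears or $k$ probes have been made in all. Place the ball in a least loaded probed bin.
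\item In compare mode, probe a second bin and place the ball in the less loaded of the two.
\item In scout mode, let $B$ be the least multiple of $\tau$ greater than $w$, and make $2k$ more probes. If at least $k$ of them have load above $B-\tau$ and one of them has load exactly $B$, place the ball in that bin.
\item In relay mode, if $B=w-1$ is a gate, probe a second bin. If its load is above $B-\tau$, make up to $k$ further probes, stopping at the first with load at least $B$. If that load is exactly $B$, place the ball in that bin.
\item Place the ball in $b$.
\end{enumerate}
\end{minipage}}
\end{center}

The algorithm is stateless, and no ball makes more than $2k+1$ probes.

Our load bounds use only two of its properties. For $\beta\in(0,1]$ and integers $\tau\ge1$, $k\ge2$, with gates defined as above, call an algorithm \emph{$(\beta,\tau,k)$-guarded} if the following hold in every configuration.
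\begin{itemize}
\item[(G1)] Let $w,w'$ be the loads returned by the first two probes, where the second is drawn even if it is not used. The load of the receiving bin is at most $Z$, where an independent choice sets $Z=\min(w,w')$ with probability $\beta$, $Z=w+\tau$ with some probability $\sigma\le e^{-\tau}$, and $Z=w$ otherwise.
\item[(G2)] If $B$ is a gate and $s:=s_{B-\tau+1}\le1/4$, then $q_B\le(4s)^k+3s\,s_{B+1}$.
\end{itemize}

\begin{lemma}\label{lem:guarded}
$\Gate(\beta,\tau,k)$ is $(\beta,\tau,k)$-guarded.
\end{lemma}
\begin{proof}
The mode provides the choice in (G1). For (G2), split the event that the ball goes to load $B$ according to $w$.

If $w<B$, the ball is a scout that saw $k$ loads above $B-\tau$. This has probability at most $\sigma\binom{2k}{k}s^k\le\sigma(4s)^k$. If $w=B$, the ball saw load $B$ on all $k$ probes, or a run of $B$'s followed by a larger load. This has probability at most $s^k+2s\,s_{B+1}$. If $w>B$, the ball was placed in line 3, 4 or 6, and in each case its second probe had load above $B-\tau$. This has probability at most $s\,s_{B+1}$. Adding the three bounds gives (G2).
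\end{proof}

\section{Analysis of \Gate}\label{sec:analysis}

\begin{theorem}\label{thm:upper}
For every $\varepsilon\in(0,1]$ there are constants $C,n_0$ such that the following holds for all $n\ge n_0$ and all real $d\ge1+\varepsilon$. With suitable parameters, \Gate{} satisfies, for every $m\ge1$,
\[
\E\,\Probes(m)\le dm
\qquad\text{and}\qquad
\prob\Big(\Gap(m)>\frac{L}{d-\varepsilon}+C\Big)\le n^{-2}.
\]
For $m\ge n$, also $\prob(\Probes(m)>dm)\le n^{-2}$.
\end{theorem}

We first establish two tail bounds for guarded algorithms, then bound the number of probes, and then the maximum load. In this section $n$ is large in terms of $\beta$ and $\tau$. Implicit constants may depend on $\beta$ and $\tau$, but not on $k$ or $m$.

\subsection{Tail Bounds on the Loads}

Put $\alpha=\beta/960$.

\begin{lemma}\label{lem:tail}
For a guarded algorithm and any time $t$, with probability $1-O(n^{-5})$,
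\begin{equation}\label{eq:tail}
\text{for all $x\ge0$, at most a fraction $7e^{-\alpha x}$ of the bins have $|\text{load}-t|\ge x$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $0<a\le\beta/96$ and $\varphi(y)=\cosh(ay)$. We use the facts
\[
\varphi''=a^2\varphi,\qquad \varphi(y+x)\le e^{a|x|}\varphi(y),\qquad a(\varphi-1)\le|\varphi'|\le a\varphi .
\]
After $m$ balls, let $y_b$ be the load of bin $b$ minus $m/n$. Put $\Gamma_m=\sum_b\varphi(y_b)$ and $F=\Gamma_m/n$. In the notation of (G1), let $Y=w-m/n$, $Y'=w'-m/n$ and $z=Z-m/n$. Up to \eqref{eq:drift}, expectations are conditional on the configuration, so that $\E Y=0$ and $\E\varphi(Y)=F$.

\medskip\noindent\textbf{Gain from a comparison.}
Write $g=\varphi'$. We claim that
\begin{equation}\label{eq:gini}
\E|g(Y)|\le3\,\E|g(Y)-g(Y')| .
\end{equation}
Let $\mu$ be a median of $Y$; by symmetry we may assume $\mu\ge0$. Since $g(\mu)$ is a median of $g(Y)$, the quantity $D=\E|g(Y)-g(\mu)|$ is at most $\E|g(Y)-g(Y')|$. The function $g$ is odd, increasing, and convex on $[0,\infty)$. If $\mu>0$, checking the cases $y\ge0$, $-\mu\le y<0$ and $y<-\mu$ gives
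\[
g(\mu)-g(y)\ge(\mu-y)\,\frac{g(\mu)}{2\mu}\qquad\text{for all }y<\mu .
\]
As $\E(\mu-Y)^+\ge\mu$, we get $g(\mu)\le2D$, which also holds if $\mu=0$. Hence $\E|g(Y)|\le D+g(\mu)\le3D$, proving \eqref{eq:gini}.

\medskip\noindent\textbf{Expectation bound.}
By (G1) and convexity, $\Gamma_{m+1}-\Gamma_m$ is at most
\[
\Delta=\sum_b\big(\varphi(y_b-\tfrac1n)-\varphi(y_b)\big)+\varphi(z+1-\tfrac1n)-\varphi(z-\tfrac1n).
\]
Taylor's theorem gives $\Delta\le-\E g(Y)+a^2F+g(z)+2a^2\varphi(z)$. We have $\E\varphi(z)\le(1+\beta+\sigma e^{a\tau})F\le3F$ and
\[
\E g(z)-\E g(Y)\le-\frac\beta2\,\E|g(Y)-g(Y')|+\sigma a(e^{a\tau}-1)F
\le-\frac{a\beta}6(F-1)+a^2F .
\]
The last step uses \eqref{eq:gini} and $e^{a\tau}-1\le ae^\tau$. Altogether,
\begin{equation}\label{eq:drift}
\E\Delta\le-\frac{a\beta}6(F-1)+8a^2F\le-\frac{a\beta}{12}(F-2).
\end{equation}
Since $\Gamma_0=n$, it follows that, unconditionally, $\E F\le2$ and $\E\varphi(z)\le6$ at every step.

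\medskip\noindent\textbf{High probability bound.}
Now take $a=\alpha$ and $\kappa=\alpha\beta/12$. Let $\xi_{m+1}$ be $\Delta$ minus its conditional mean. Iterating \eqref{eq:drift} gives
\[
\Gamma_m-2n\le\sum_{i=1}^m(1-\kappa/n)^{m-i}\xi_i .
\]
We have $|\Delta|\le F+\varphi(z)$ and $\cosh^{10}x\le\cosh(10x)$. Jensen's inequality and the expectation bound for $a=10\alpha$ therefore give $\|\xi_i\|_{10}=O(1)$. By \eqref{eq:burk}, the sum has tenth moment $O(n^5)$. Thus $\Gamma_m\le3n$ with probability $1-O(n^{-5})$, and this implies \eqref{eq:tail}.
\end{proof}

Next we run a layered induction over the gates. The bound for each layer decays backwards in time, so summing it over the past costs only a constant factor. This is what avoids an additive $\log\log\log n$. Put
\[
\Lambda=128/\alpha,\qquad h=\ln(7e\Lambda)/\alpha,\qquad\eta=n^{-3/4},\qquad J=\lceil L/\ln k\rceil .
\]

\begin{lemma}\label{lem:layers}
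Consider a guarded algorithm and any $m\ge0$. Let $B_0\ge m/n+h$ be such that $B_0+\tau$ is a gate. Put $B_j=B_0+j\tau$ and $m_0=\max(0,m-\lceil(n\ln n)/\alpha\rceil)$. With probability $1-O(n^{-3})$, no load exceeds $B_0$ after $m_0$ balls, and
\[
s_{B_j+1}(m/n)\le\max(e^{-k^j},\eta)\qquad\text{for }1\le j\le J .
\]
\end{lemma}

\begin{proof}
For $m_0\le\ell\le m$ let $z_j(\ell)=s_{B_j+1}(\ell/n)$ and $f(\ell)=e^{-1-\alpha(m-\ell)/n}$. Note that
\begin{equation}\label{eq:geom}
\frac1n\sum_{i<\ell}f(i)^r\le\frac{f(\ell)^r}{\alpha}\qquad\text{for all }r\ge1 .
\end{equation}
By Lemma~\ref{lem:tail} and a union bound, with probability $1-O(n^{-3})$ we have $z_0(\ell)\le f(\ell)/\Lambda$ for all these $\ell$. Then $z_0(m_0)=0$, because either $m_0=0$ or $z_0(m_0)<1/n$. By Lemma~\ref{lem:chernoff}, outside a further event of probability $Jn^{-4}$,
\[
z_{j+1}(\ell)\le\frac2n\sum_{i=m_0}^{\ell-1}q_{B_{j+1}}(i/n)+\frac{4\ln n}{n}
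\qquad\text{for all $j<J$ and all $\ell$.}
\]

We show by induction on $j$ that $z_j(\ell)\le\max(f(\ell)^{k^j}/\Lambda,\eta)$ for all $\ell$. This holds for $j=0$. If it holds for $j$, then (G2) and $z_j\le z_0$ give, for $i<\ell$,
\[
q_{B_{j+1}}(i/n)\le\frac{16f(i)^{k^{j+1}}}{\Lambda^2}+16\eta^2+\frac{3f(i)}{\Lambda}\,z_{j+1}(\ell).
\]
Summing with \eqref{eq:geom} and using $\alpha\Lambda=128$, we obtain for large $n$
\[
z_{j+1}(\ell)\le\frac{f(\ell)^{k^{j+1}}}{4\Lambda}+\frac\eta4+\frac12z_{j+1}(\ell).
\]
This proves the claim for $j+1$. Taking $\ell=m$ gives the lemma.
\end{proof}

\subsection{Proof of Number of Probes}

\begin{lemma}\label{lem:probes}
Let $\beta\le1/400$ and let $\tau$ be sufficiently large in terms of $\beta$. Suppose $\rho=(\ln k)/\tau$ satisfies $1+11\beta\le\rho\le L$. Then $\Gate(\beta,\tau,k)$ has $\Probes(m)\le(\rho+25\beta)m$ in expectation for every $m$, and with probability at least $1-n^{-2}$ for every $m\ge n$.
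\end{lemma}

\begin{proof}
Put $\delta=8e^{-\alpha\beta\tau}$. Whenever \eqref{eq:tail} holds, at most a fraction $\delta$ of the bins have load at distance $\beta\tau-1$ or more from $t$. We use freely that $\tau$ is large in terms of $\beta$ alone. In particular, $\tau\delta$ is small and $e^{\beta\tau}$ exceeds any fixed power of $\tau/\beta$. Note also that $k\le(\ln n)^\tau$.

Let $c(t)$ be the expected number of probes of the next ball, given the configuration at time $t$. Fix a gate $B$. Our main task is to bound the integral of $c$ over the \emph{block} $[B-\tau+\beta\tau,\,B+\beta\tau]$. Call the block \emph{regular} if the following hold, where $H=[B-3\tau,B+\tau]$.
\begin{itemize}
\item[(R1)] The bound \eqref{eq:tail} holds at all times in $H$.
\item[(R2)] For $|j-B|\le3\tau$, the function $S_j(t)=s_j(B-3\tau)+\int_{B-3\tau}^tq_{j-1}$ is within $n^{-1/3}$ of $s_j(t)$ throughout $H$.
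\item[(R3)] Each gate $G\in\{B-\tau,B\}$ has $s_{G+1}(G-\tau-\beta\tau)\le1/k$.
\end{itemize}
The block is regular with probability $1-O(n^{-3})$. For (R1) use Lemma~\ref{lem:tail}, for (R2) Azuma's inequality, and for (R3) Lemma~\ref{lem:layers} with $B_0=G-\tau$ and $j=1$.

Assume that the block is regular; Steps 1--5 are then deterministic. In Steps 1--3 we write linear differential inequalities for the $s_j$, with coefficients of absolute value at most $2$. By (R2), these hold almost everywhere for the $S_j$ up to an additive $O(n^{-1/3})$. We solve them on a bounded interval, so their conclusions hold for the $s_j$ up to $O(n^{-1/3})=o(1/k)$. Where this error is not displayed, the slack in the stated bound absorbs it.

Let $G\in\{B-\tau,B\}$ be a gate. The \emph{approach} to $G$ consists of the times
\[
t=G-\tau+u,\qquad\beta\tau\le u\le\tau-\beta\tau .
\]
During the approach, all but a fraction $\delta$ of the bins have load in $[G-\tau+2,G-1]$.

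\medskip\noindent\textbf{Step 1: Few bins pass a gate early.}
From time $G-\tau-\beta\tau$ to time $G-\beta\tau$ we have $p_G\le\delta$. Splitting according to the first probe, as in Lemma~\ref{lem:guarded},
\[
s_{G+1}'=q_G\le\sigma+(\delta^k+2\delta s_{G+1})+s_{G+1}\le(1+2\delta)(s_{G+1}+1/k).
\]
Starting from (R3), this bounds $s_{G+1}$ by $(2/k)e^{(1+2\delta)(u+\beta\tau)}$. So throughout the approach,
\begin{equation}\label{eq:few}
s_{G+1}(G-\tau+u)\le e^{u+2\beta\tau}/k .
\end{equation}

\noindent\textbf{Step 2: Bins travel between gates.}
Let $\gamma=1-2\beta$. For $G-\tau+2\le j\le G-1$, a plain or relay ball whose first probe has load $j$ stays in that bin. Hence $s_{j+1}'\ge\gamma(s_j-s_{j+1})$, and so
\[
s_{j+1}(t+v)\ge\int_0^v\gamma e^{-\gamma(v-y)}s_j(t+y)\,dy .
\]
Since $s_{G-\tau+2}$ is nondecreasing in time, induction on $j$ gives
\[
s_G(t+v)\ge s_{G-\tau+2}(t)\,\prob(\Poi(\gamma v)\ge\tau-2)-O(n^{-1/3}).
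\]
Put $v=x\tau$ and $I(x)=x-1-\ln x$. Keeping only the Poisson value $\tau$ and using $\tau!\le e\sqrt\tau(\tau/e)^\tau$, we get
\begin{equation}\label{eq:travel}
s_G(t+x\tau)\ge s_{G-\tau+2}(t)\,e^{-\tau(I(x)+3\beta)}-O(n^{-1/3})
\end{equation}
whenever $x>0$ and $t,\,t+x\tau\in H$.

\medskip\noindent\textbf{Step 3: Relays multiply the bins just past a gate.}
Call a time $G-\tau+u$ of the approach \emph{stocked} if
\[
s_G(G-\tau+u)\ge e^{u+3\beta\tau}/k .
\]
At a stocked time, \eqref{eq:few} gives $s_{G+1}/s_G\le e^{-\beta\tau}$, and hence $kp_G\ge e^{3\beta\tau}$. A relay ball whose first probe has load $G+1$ then goes to load $G$ with probability
\[
s_{G-\tau+1}\big(1-(1-s_G)^k\big)\,p_G/s_G\ge1-\beta .
\]
A scout goes to load $G$ with probability at least $1-\delta-2\delta-e^{-2kp_G}\ge1/2$. The three error terms account for its first probe, for its count of loads above $G-\tau$ (by Markov's inequality), and for missing load $G$. Therefore
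\[
q_G\ge\sigma/2+(1-4\beta)p_{G+1}.
\]

A ball can go to load $G+1$ in two ways. Its first probe may have that load without the ball being a successful relay, which has probability at most $4\beta p_{G+1}$. Or, in line 3 or 4, it may see a run of larger loads followed by $G+1$, which has probability at most $2\delta p_{G+1}$. So at stocked times
\[
p_{G+1}'=q_G-q_{G+1}\ge\sigma/2+(1-9\beta)p_{G+1}.
\]
Suppose all times of the approach with $u\ge u_0$ are stocked, where $u_0\ge\beta\tau$. Then $p_{G+1}$ grows at least as fast as $(\sigma/2)(e^{(1-9\beta)(u-u_0)}-1)$. Since $\sigma=\beta/k$,
\begin{equation}\label{eq:grow}
p_{G+1}(G-\tau+u)\ge e^{u-u_0-10\beta\tau}/k
\qquad\text{for }u_0+1\le u\le\tau-\beta\tau .
\end{equation}

\noindent\textbf{Step 4: The approach is stocked.}
First consider $u=x\tau$ with $1/4\le x\le1-\beta$. The convex function $I(x)+x$ is at most $1$ at $x=1/4$ and at $x=1$, and $|I'|\le4$ on $[1/5,1]$. Hence $I(x-\beta)\le1-x+4\beta$. Apply \eqref{eq:travel} from the start of the approach, when $s_{G-\tau+2}\ge1/2$:
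\[
s_G(G-\tau+u)\ge\tfrac12e^{u-\tau-7\beta\tau}-O(n^{-1/3}).
\]
As $k\ge e^{\tau+11\beta\tau}$, this time is stocked. So \eqref{eq:grow} always holds with $u_0=\tau/4$.

Now suppose $B>\tau^2$, so that $G=B-\tau$ is also a gate. We show that the bins which passed $G$ early stock the first quarter of the approach to $B$. Let $t=B-\tau+u$ with $\beta\tau\le u\le\tau/4$. The time $t-\tau/2=G-\tau+(u+\tau/2)$ lies in the approach to $G$. During the unit interval before it, \eqref{eq:grow} gives $p_{G+1}\ge e^{u+\tau/4-1-10\beta\tau}/k$. Plain balls ensure $q_{G+1}\ge\beta p_{G+1}$, so
\[
s_{G+2}(t-\tau/2)\ge e^{u+\tau/4-11\beta\tau}/k .
\]
By \eqref{eq:travel} for the gate $B$ with $x=1/2$,
\[
s_B(t)\ge e^{u+\tau(1/4-I(1/2)-14\beta)}/k-O(n^{-1/3}).
\]
Since $1/4-I(1/2)=3/4-\ln2>0.05\ge20\beta$, the time $t$ is stocked.

Thus for $B>\tau^2$ the whole approach to $B$ is stocked, and \eqref{eq:grow} applies with $u_0=\beta\tau$. For $B=\tau^2$ we use $u_0=\tau/4$. We conclude that
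\begin{equation}\label{eq:open}
s_{B+1}(B-\beta\tau)\ge
\begin{cases}e^{\tau-12\beta\tau}/k&\text{if }B>\tau^2,\\ 1/k&\text{if }B=\tau^2.\end{cases}
\end{equation}

\noindent\textbf{Step 5: The cost of a block.}
Lines 2, 4 and 5 together cost at most $1+\beta+2k\sigma=1+3\beta$ probes in expectation. For any gate $G$, the expected numbers of further probes in lines 3 and 6 are at most
\[
e_G=\sum_{i=1}^{k-1}p_G^{\,i}
\qquad\text{and}\qquad
r_G=p_{G+1}\Big(1+\frac{s_{G-\tau+1}}{s_G}\Big)\le p_{G+1}+s_{G-\tau+1},
\]
where $r_G=0$ if $s_G=0$.

Consider a time in the block. Gates $G\le B-\tau$ have $s_G\ge1/2$ and $p_G\le\delta$, so they contribute at most $\sum_G(2p_G+3p_{G+1})\le3\delta$. By \eqref{eq:tail}, gates $G\ge B+\tau$ contribute at most
\begin{equation}\label{eq:far}
\sum_{G\ge B+\tau}(2p_G+p_{G+1}+s_{G-\tau+1})\le3\delta+s_{B+1}.
\end{equation}
Hence $c\le1+3\beta+6\delta+s_{B+1}+e_B+r_B$.

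Let $B>\tau^2$. During the approach, $s_{B+1}\le\delta$, $e_B\le2\delta$ and $r_B\le\delta+e^{-\beta\tau}$, so $c\le1+4\beta$. During the remaining $2\beta\tau$ time units, $c\le(1+4\beta)+3+e_B$.

Each further probe in line 3 finds a load above $B$ with probability $s_{B+1}$, and the ball then goes to load $B$. So $q_B\ge e_Bs_{B+1}$. By (R2) and \eqref{eq:open}, after time $B-\beta\tau$ we have $(\ln S_{B+1})'\ge(1-O(kn^{-1/3}))\,e_B$. Using \eqref{eq:open} again,
\[
\int_{B-\beta\tau}^{B+\beta\tau}e_B\le\ln k-\tau+12\beta\tau+1 .
\]
The integral of $c$ over a regular block with $B>\tau^2$ is therefore at most
\[
(1+4\beta)\tau+6\beta\tau+(\ln k-\tau+12\beta\tau+1)\le(\rho+23\beta)\tau .
\]
For $B=\tau^2$ we use $r_B\le2$ throughout and the second case of \eqref{eq:open}. This adds at most $3\tau$.

\medskip\noindent\textbf{Summing over blocks.}
The blocks cover all times after $t_*=\tau^2-\tau+\beta\tau$. Treat $[0,t_*]$ as one more block, regular if \eqref{eq:tail} holds throughout it. In that case \eqref{eq:far} applies with $B=\tau^2-\tau$. So $c\le1+4\beta$ up to time $t_*-2\beta\tau$, and $c\le2+4\beta$ from then until $t_*$. Hence $\int_0^Tc\le(1+5\beta)T$ for $T\le t_*$.

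For $T>t_*$, the bounds for all blocks that start before $T$ add up to at most
\[
(1+5\beta)t_*+(\rho+23\beta)(T-t_*+\tau)+3\tau\le(\rho+23\beta)T,
\]
because $\rho\ge1$ and $t_*\ge\tau/\beta$. Let $T=m/n$, and let $U$ be the length of the part of $[0,T]$ that lies in irregular blocks. In all cases,
\[
\int_0^Tc\le(\rho+23\beta)T+(2k+1)U,\qquad\E U=O(Tn^{-3}).
\]
The expectation bound follows, since $\E\,\Probes(m)=n\,\E\int_0^Tc$. By Markov's inequality, $(2k+1)U\le\beta T$ with probability $1-O(kn^{-3})$. By Azuma's inequality, $\Probes(m)\le n\int_0^Tc+\beta m$ with probability at least $1-\exp(-\beta^2m/(2(2k+1)^2))$. For $m\ge n$ the two failure probabilities sum to at most $n^{-2}$.
\end{proof}

\subsection{Proof of Maximum Load}

\begin{lemma}\label{lem:max}
For a $(\beta,\tau,k)$-guarded algorithm and any $m$, with probability $1-O(n^{-3})$,
\[
\Gap(m)\le\frac{\tau L}{\ln k}+h+\tau^2+8\tau .
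\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:layers} with the least admissible $B_0$, so that $B_0\le m/n+h+\tau^2$. Since $k^J\ge\ln n$, with probability $1-O(n^{-3})$ we have $s_{B_J+1}\le\eta$ up to time $m/n$, and no load exceeds $B_0$ after $m_0$ balls.

Call a ball \emph{high} if it arrives while $s_{B_J+1}\le\eta$ and goes to one of the loads $B_{J+1},\dots,B_{J+7}$. By (G2), each ball is high with conditional probability at most $7\cdot19\eta^2$. So the probability that seven of the balls $m_0+1,\dots,m$ are high is at most $(133\eta^2(m-m_0))^7=O(n^{-3})$. Outside these events no bin passes all seven gates, and the maximum load is at most $B_{J+7}=B_0+(J+7)\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume $d\le L$, since for larger $d$ the algorithm for $d=L$ already has constant gap. Take $\beta=\varepsilon/400$, take $\tau\ge1/\beta$ as required by Lemma~\ref{lem:probes}, and let $k=\lceil e^{(d-26\beta)\tau}\rceil$. Then
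\[
1+11\beta\le d-26\beta\le\rho\le d-25\beta .
\]
Lemma~\ref{lem:probes} gives the bounds on the probes. Lemmas~\ref{lem:guarded} and~\ref{lem:max} bound the gap by $L/\rho+O(1)\le L/(d-\varepsilon)+O(1)$.
\end{proof}

\section{Analysis of \FD}\label{sec:fd}

\begin{theorem}\label{thm:fd}
For all $k\ge2$ and $m\ge1$, \FD{} with cap $k$ has $\Gap(m)\le L/\ln k+O(1)$ with probability $1-O(n^{-3})$. The constants are absolute.
\end{theorem}

\begin{proof}
We check that \FD{} is $(1,1,k)$-guarded; here every positive load is a gate. The receiving bin has load at most $\min(w,w')$, which is (G1) with $\sigma=0$.

Let $B\ge1$ and $s=s_B\le1/4$. A ball that goes to load $B$ saw $B$ on all $k$ probes, or saw a run of $B$'s followed by a larger load, or had $w>B$ and $w'\ge B$. These events have probabilities at most $s^k$, $2s\,s_{B+1}$ and $s\,s_{B+1}$. This gives (G2), and Lemma~\ref{lem:max} applies.
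\end{proof}

For $k=2^{d/2.17}$, this replaces the error term of \eqref{eq:old} by $O(1)$ and the failure probability by $O(n^{-3})$. It matches the lower bound of \cite[Theorem 5.1]{AMRU} up to an additive constant.

\section{Lower Bound on Maximum Bin Load}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $n$ exceed an absolute constant. Suppose a stateless algorithm satisfies $\E\,\Probes(m)\le dm$ and $\prob(\Gap(m)>g)\le1/L$ for all sufficiently large $m$. Then
\[
g\ge\frac{L-2\ln L-4}{d}-2 .
\]
\end{theorem}

The idea is to freeze one configuration and weight each load by the logarithm of its rarity there. A later ball can hardly ever create a load that weighs much more than all the loads it has seen together. Otherwise, being stateless, the algorithm would already have made that load more common in the frozen configuration. So the average weight grows by a factor of at most about $e$ per $n$ probes. It starts at $O(L)$, and it is at least $\ln n=e^L$ once the average load exceeds the frozen maximum by one.

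Fix a stateless algorithm and $m\ge0$. Let $\mathcal L$ be the set of nonnegative integers in $[m/n-\ln^2n,\ m/n+L]$, so that $|\mathcal L|\le2\ln^2n$. Let $N_j$ be the number of bins of load $j$. For the configuration after $\ell$ balls define
\[
D(\ell)=\sum_{j\in\mathcal L}\frac{n\,q_{j-1}}{N_j+1},\qquad\text{where }q_{-1}=0 .
\]
The first lemma finds a configuration in which no load is being created much faster than its frequency suggests.

\begin{lemma}\label{lem:freeze}
With probability $1-O(n^{-3})$, either balls $m+1,\dots,m+n$ make at least $Ln$ probes, or $D(\ell)\le\ln^4n$ for some $m\le\ell<m+n$.
\end{lemma}

\begin{proof}
Suppose ball $\ell+1$ goes to load $i$. Using the counts before the placement, put
\[
A_\ell=\frac{\mathbf 1\{i+1\in\mathcal L\}}{N_{i+1}+1},\qquad A'_\ell=\frac{\mathbf 1\{i\in\mathcal L\}}{N_i}.
\]
Then $A_\ell-A'_\ell$ is the change in $\sum_{j\in\mathcal L}\sum_{r=1}^{N_j}1/r$, a quantity that always lies in $[0,|\mathcal L|(1+\ln n)]$. With sums over $m\le\ell<m+n$, this gives $\sum A_\ell\le\sum A'_\ell+O(\ln^3n)$.

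Charge $1/N_j$ to every probe that returns a load $j\in\mathcal L$. Each ball goes to a probed bin, so $\sum A'_\ell$ is at most the total charge. A single charge lies in $[0,1]$ and has conditional mean at most $|\mathcal L|/n$. By Lemma~\ref{lem:chernoff}, with probability $1-n^{-3}$ the first $\lceil Ln\rceil$ probes after ball $m$ are charged $O(L\ln^2n)$ in total. If the $n$ balls make fewer than $Ln$ probes, it follows that $\sum A_\ell=O(\ln^3n)$.

The conditional mean of $A_\ell$ is $D(\ell)/n$. By Lemma~\ref{lem:chernoff} again, $\frac1n\sum D(\ell)\le2\sum A_\ell+6\ln n$ with probability $1-n^{-3}$. So some $D(\ell)$ is $O(\ln^3n)$.
\end{proof}

\begin{lemma}\label{lem:cost}
Start from any configuration of $\ell$ balls, $m\le\ell<m+n$, with $D(\ell)\le\ln^4n$ and maximum load $M\le m/n+L-1$. With probability $1-O(n^{-3})$, balls $\ell+1,\dots,(M+1)n$ make at least $n(L-2\ln L-3)$ probes.
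\end{lemma}

\begin{proof}
In this proof $N_j$ and $q_j$ refer to the starting configuration. At most $Ln$ balls are under consideration.

\medskip\noindent\textbf{Weights.}
Let $x_j=\ln(n/N_j)$ if $j\in\mathcal L$ and $N_j\ge1$, and let $x_j=\ln n$ otherwise. Put $\psi(j)=x_j$ for $j\le M$, and $\psi(j)=(j-M)\ln n$ for $j>M$. For all $j$,
\begin{equation}\label{eq:weights}
0\le x_j\le\psi(j),\qquad\psi(j+1)-\psi(j)\le x_{j+1}\le\ln n .
\end{equation}
Let $\Psi$ be the sum of $\psi$ over the current loads of all bins.

Initially the loads fall short of $M$ by $Mn-\ell\le Ln$ in total. Since $M\ge m/n$, at most $Ln/\ln^2n$ bins have load outside $\mathcal L$. The entropy of a distribution on $|\mathcal L|+1$ points is at most $\ln(|\mathcal L|+1)$, so initially
\[
\Psi\le n\ln(|\mathcal L|+1)+Ln/\ln n\le3Ln .
\]
After $(M+1)n$ balls we have $\Psi\ge n\ln n$, because $\psi(j)\ge(j-M)\ln n$ for all $j$.

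\medskip\noindent\textbf{Change of measure.}
Suppose a ball sees the loads $\mathbf w=(w_1,\dots,w_r)$ and goes to load $i$. Put $x(\mathbf w)=x_{w_1}+\dots+x_{w_r}$. Call the ball, and the pair $(\mathbf w,i)$, \emph{rash} if
\[
x_{i+1}>x(\mathbf w)+6L .
\]
Let $\theta(\mathbf w,i)$ be the probability that the algorithm, when given the answers $\mathbf w$, makes exactly $r$ probes and chooses load $i$. Since the algorithm is stateless, $\theta$ does not depend on the ball or on the configuration.

A rash pair has $x(\mathbf w)<\ln n$. So every entry of $\mathbf w$ lies in $\mathcal L$ and occurs in the starting configuration, where $r$ probes return $\mathbf w$ with probability exactly $e^{-x(\mathbf w)}$. Therefore
\[
\sum_{\mathbf w:\ (\mathbf w,i)\text{ rash}}\theta(\mathbf w,i)\,e^{-x(\mathbf w)}\le q_i .
\]
Moreover $i$ is an entry of $\mathbf w$, so $i\in\mathcal L$ and $i\le M$. Hence $i+1\in\mathcal L$ and $e^{x_{i+1}}\le2n/(N_{i+1}+1)$. In \emph{every} configuration, the probability that the next ball is rash is thus at most
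\[
\sum_{\text{rash}}\theta(\mathbf w,i)
\le e^{-6L}\sum_{\text{rash}}\theta(\mathbf w,i)\,e^{-x(\mathbf w)}e^{x_{i+1}}
\le2e^{-6L}D(\ell)\le\frac2{\ln^2n}.
\]
By Lemma~\ref{lem:chernoff}, with probability $1-n^{-3}$ at most $4Ln/\ln^2n+3\ln n$ of our balls are rash. By \eqref{eq:weights}, they then add at most $n$ to $\Psi$. Call this event $\mathcal A$.

\medskip\noindent\textbf{Growth per probe.}
Let $W_v$ be $7L^2n$ plus the sum of the weights $x_j$ of the loads returned by the first $v$ probes. A ball that is not rash adds at most $x(\mathbf w)+6L$ to $\Psi$. Also $3Ln+n+6L^2n\le7L^2n$. So on $\mathcal A$ we have $\Psi\le W_v$ whenever $v$ probes have been made by our balls.

Define $\zeta_v=(W_v-W_{v-1})/W_{v-1}$ if $\Psi\le W_{v-1}$ just before probe $v$, and $\zeta_v=0$ otherwise. By \eqref{eq:weights}, the expected weight returned by a probe is at most $\Psi/n$. So $\zeta_v$ has conditional mean at most $1/n$, and it lies in $[0,(\ln n)/n]$. By Azuma's inequality and a union bound, with probability $1-O(n^{-3})$,
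\[
\zeta_1+\dots+\zeta_v\le v/n+1\qquad\text{for all }v\le Ln .
\]
Suppose this and $\mathcal A$ both hold, and let $V$ be the number of probes our balls make. If $V>Ln$ we are done. Otherwise
\[
n\ln n\le W_V\le7L^2n\,e^{V/n+1}.
\]
Taking logarithms gives $V/n\ge L-2\ln L-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Every ball makes a probe, so $d\ge1$, and we may assume $g\le L-2$. Let $m$ be a large multiple of $n$. Consider the segment formed by the next $(\lfloor g\rfloor+2)n$ balls.

Let $\ell$ be the first index in $[m,m+n)$ with $D(\ell)\le\ln^4n$, if there is one. It is a stopping time, so Lemma~\ref{lem:cost} applies from it whenever the maximum load $M$ at that moment is at most $m/n+L-1$. If $\Gap(m+n)\le g$, then $M\le m/n+1+\lfloor g\rfloor$. In that case the condition on $M$ holds, and the balls $\ell+1,\dots,(M+1)n$ all lie in the segment.

By Lemmas~\ref{lem:freeze} and~\ref{lem:cost}, the segment therefore makes at least $n(L-2\ln L-3)$ probes with probability at least $1-1/L-O(n^{-3})$. Its expected number of probes is at least $n(L-2\ln L-4)$. Summing over consecutive segments and letting their number tend to infinity gives $d(g+2)\ge L-2\ln L-4$.
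\end{proof}

\section{Conclusions and Future Work}\label{sec:conc}

For stateless algorithms, the best possible product of the gap and the average number of probes is $(1+o(1))\ln\ln n$. This holds from $1+\varepsilon$ probes per ball up to $o(\log\log n)$. It follows that \FD{} is optimal up to a constant factor, while \Gate{} attains the optimal constant.

Three questions remain open. First, we have not determined the second-order term of the optimal gap, or its behavior when $d\to1$ with $n$. Second, \Gate{} reads loads modulo $\tau$, whereas \FD{} essentially only compares them. We do not know the optimal constant for comparison-based algorithms, which might also be more practical. Third, our lower bound assumes that decisions do not depend on the names of the probed bins, and it would be interesting to remove this assumption while keeping the probes uniform.

\end{document}
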